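\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ecc}{\mathfrak{h}}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\ver}{\mathrm{vert}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbP}{\mathbb{P}}

\title{A short proof of a Cheeger inequality for the lower spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite, undirected, non-bipartite graph of degree $d$ which is vertex-transitive, or is a possibly twisted Cayley graph or Cayley sum graph. Saha bounded its edge and vertex bipartiteness constants from below by $\ecc_\Gamma/(90d)$ and $h_\Gamma/135$, where $\ecc_\Gamma$ and $h_\Gamma$ are its edge and vertex Cheeger constants. We give a short proof, with $32$ and $48$ in place of $90$ and $135$. One averaging argument covers all these graphs, and no subgroup of index two has to be constructed.
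\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a finite, undirected, $d$-regular graph with $n\geq 2$ vertices, and $1=\mu_1\geq \mu_2\geq\dots\geq\mu_n$ are the eigenvalues of its normalized adjacency operator. We write $\ecc_\Gamma, h_\Gamma$ for its edge and vertex Cheeger constants, and $\beta_{\edge,\Gamma},\beta_{\ver,\Gamma}$ for its edge and vertex bipartiteness constants. The definitions are recalled in Section~\ref{Sec:Notations}.

The spectral gap $1-\mu_2$ lies between $\ecc_\Gamma^2/2$ and $2\ecc_\Gamma$, by the work of Dodziuk \cite{Dod}, Alon and Milman \cite{AM}, and Alon \cite{Alon}. For the \emph{lower spectral gap} $1+\mu_n$, the corresponding estimate
\begin{equation}
\label{Eqn:Trevisan}
\frac{\beta_{\edge,\Gamma}^2}{2}\leq 1+\mu_n\leq 2\beta_{\edge,\Gamma}
\end{equation}
is due to Trevisan \cite{Tre}, and to Bauer and Jost \cite{BJ}.

Breuillard, Green, Guralnick and Tao \cite[Appendix E]{BGGT} observed that the expansion of a non-bipartite Cayley graph keeps $\mu_n$ away from $-1$. Biswas \cite{Bis} made this quantitative, and Biswas and Saha \cite{BSsum,BStwist,BSvt} treated Cayley sum graphs, twisted graphs and vertex-transitive graphs. Moorman, Ralli and Tetali \cite{MRT} introduced $\beta_{\ver,\Gamma}$ and showed that it is $\Omega(h_\Gamma)$ for non-bipartite Cayley graphs. For all the classes just named, Saha \cite[Theorem 1.1]{Saha} proved that $\beta_{\edge,\Gamma}\geq \ecc_\Gamma/(90d)$ and $\beta_{\ver,\Gamma}\geq h_\Gamma/135$. Hu and Liu \cite{HL} also obtained $\beta_{\ver,\Gamma}=\Omega(h_\Gamma)$ for Cayley sum graphs and vertex-transitive graphs, building on \cite{MRT,BSvt,Saha}. Our purpose is to give a short, self-contained proof of Saha's theorem, in the following form.

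\begin{theorem}
\label{Thm:Main}
Suppose that $\Gamma$ is non-bipartite and belongs to one of the following classes: Cayley graphs, Cayley sum graphs, twisted Cayley graphs, twisted Cayley sum graphs, vertex-transitive graphs. Then
$$
\beta_{\edge,\Gamma}\geq \frac{\ecc_\Gamma}{32d},
\qquad
\beta_{\ver,\Gamma}\geq \frac{h_\Gamma}{48}.
$$
\end{theorem}

Since $\beta_{\edge,\Gamma}\geq\beta_{\ver,\Gamma}/d$, the second bound and \eqref{Eqn:Trevisan} give the spectral consequence drawn in \cite{Saha}.

\begin{corollary}
The graphs of Theorem~\ref{Thm:Main} satisfy $1+\mu_n\geq \frac12\left(\frac{h_\Gamma}{48d}\right)^2$.
\end{corollary}

The proof in \cite{Saha} starts from an almost bipartite pair of sets $L,R$ and examines the overlaps of $L$ with its translates. If no overlap has intermediate size, a technique of Fre\u{\i}man \cite{Fre} produces a subgroup of index two, and $L$ is shown to be close to one of its orbits. That the two orbits form a bipartition is then checked in one way for vertex-transitive graphs and in another for twisted graphs. The recent work of Pokharanakar \cite{Pok} on Cayley graphons also goes through such a subgroup, and the proof of Mimura's related inequalities for multi-way isoperimetric constants \cite{Mim} goes through a homomorphism to a symmetric group.

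We look at pairs of vertices instead. View $L,R$ as a colouring, and let $q(x,y)$ be the probability that $x$ and $y$ get the same colour in a random translate of it. By expansion, any two translates induce the same partition on most of the graph, and this forces every $q(x,y)$ to be near $0$ or near $1$. Now $q(x,x)=1$, and $q(x,y)$ changes little when $y$ takes two steps. Walks of even length reach every vertex, so $q(x,y)$ is near $1$ for all $y$. This is absurd, because no colour occupies more than half of the graph.

Theorem~\ref{Thm:Main} is deduced from Theorem~\ref{Thm:Vertex}, whose proof rests on the two elementary lemmas of Section~\ref{Sec:Lemmas}. As a complement, not needed for Theorem~\ref{Thm:Main}, the same argument gives $\beta_{\edge,\Gamma}\geq\min\{\ecc_\Gamma/16,1/(4d)\}$ (Theorem~\ref{Thm:Edge}).

\begin{remark}
The idea of overlaying an almost bipartition with a translate and then applying expansion comes from \cite{BGGT,MRT}. The use of pairs of permutations as symmetries of the twisted graphs comes from \cite{Saha}. The comparison of two independent samples in Lemma~\ref{Lemma:ZeroOne} is modelled on the majority argument in linearity testing \cite{BLR}, and Lemma~\ref{Lemma:Component} is a standard observation.
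\end{remark}

\begin{remark}
Better bounds on $1+\mu_n$ itself are known; see \cite{HL,LL,SahaGap,DHLZ}. In particular, Ding, Hu, Liu and Zhou \cite{DHLZ}, following Li and Liu \cite{LL}, prove $1+\mu_n\geq\min\{2/d,(1-\mu_2)/4\}$ for the connected simple graphs in Theorem~\ref{Thm:Main}. Through \eqref{Eqn:Trevisan} this gives $\beta_{\edge,\Gamma}\geq\min\{1/d,\ecc_\Gamma^2/16\}$, which is quadratic in the Cheeger constant and does not yield Theorem~\ref{Thm:Main}.
\end{remark}

\section{A zero--one lemma}
\label{Sec:Lemmas}

Random elements of a finite group are always chosen uniformly. If the group acts transitively on a set, then the image of a fixed point under a random element is uniformly distributed.

\begin{lemma}
\label{Lemma:ZeroOne}
Let a finite group $\calG$ act transitively on a set $V$ of size $n$, and let $f$ be a function on $V$. Suppose that for each $g\in\calG$ there is a set $C_g\subseteq V$ with $|V\setminus C_g|<3n/16$ such that
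$$
f(u)=f(v)\iff f(gu)=f(gv)\qquad\text{for all } u,v\in C_g.
$$
Then, for all $x,y\in V$, the number
$$
q(x,y):=\bbP_{k\in\calG}\bigl(f(kx)=f(ky)\bigr)
$$
lies outside the interval $[\frac14,\frac34]$.
\end{lemma}

\begin{proof}
Put $q=q(x,y)$, and choose $g,k\in\calG$ independently at random. Then $k$ and $gk$ are independent and uniform. So with probability $2q(1-q)$, exactly one of the equalities
$$
f(kx)=f(ky),\qquad f(gkx)=f(gky)
$$
holds. For a fixed $g$, this can happen only if $kx\notin C_g$ or $ky\notin C_g$, and each of these events has probability less than $3/16$. Hence $q(1-q)<\frac3{16}=\frac14\cdot\frac34$.
\end{proof}

The sets $C_g$ will be found with the help of the next lemma.

\begin{lemma}
\label{Lemma:Component}
Let $\Delta$ be a graph with at most $n$ vertices, and let $0\leq m<n/4$. Suppose that $\Delta$ has more than $m$ vertices and that no union of its components has size in $(m,n/2]$. Then one component contains all but at most $m$ vertices of $\Delta$.
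\end{lemma}

\begin{proof}
If all components had size at most $m$, then by adding them one at a time we would reach a union with size in $(m,2m]$, which is excluded. So some component has size greater than $m$, and hence greater than $n/2$. The union of the others has size less than $n/2$, and hence at most $m$.
\end{proof}

\section{The bipartiteness constants}

\subsection{Notations}
\label{Sec:Notations}

Let $V$ be the vertex set of $\Gamma$, and let $A$ be its adjacency matrix, which is symmetric with row sums $d$. Loops and multiple edges are allowed. For $X,Y\subseteq V$, let $\calN(X)$ be the set of neighbours of $X$, and put $\partial X=\calN(X)\setminus X$ and $e(X,Y)=\sum_{x\in X,\,y\in Y}A(x,y)$. The Cheeger constants are
$$
\ecc_\Gamma=\min_{0<|X|\leq n/2}\frac{e(X,X^c)}{d|X|},
\qquad
h_\Gamma=\min_{0<|X|\leq n/2}\frac{|\partial X|}{|X|}.
$$
Both vanish if $\Gamma$ is disconnected. The bipartiteness constants are
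\begin{align*}
\beta_{\edge,\Gamma}&=\min_{L,R}\frac{e(L,L)+e(R,R)+e(U,U^c)}{d|U|},\\
\beta_{\ver,\Gamma}&=\min_{L,R}\frac{|L\cap\calN(L)|+|R\cap\calN(R)|+|\partial U|}{|U|},
\end{align*}
where $L,R$ run over the disjoint subsets of $V$ whose union $U=L\cup R$ is nonempty. Comparing the numerators term by term, and taking $|X|=\lfloor n/2\rfloor$ for the bound on $h_\Gamma$, we see that
\begin{equation}
\label{Eqn:Trivial}
\ecc_\Gamma\leq 1,\qquad \ecc_\Gamma\leq h_\Gamma\leq 2,\qquad \beta_{\ver,\Gamma}\leq d\beta_{\edge,\Gamma}.
\end{equation}

A \emph{two-fold automorphism} of $\Gamma$ (see \cite{LMS}) is a pair $(a,b)$ of permutations of $V$ such that $A(ax,by)=A(x,y)$ for all $x,y\in V$. These pairs form a group $\calG$ under componentwise composition, and we let $\calG$ act on $V$ through the first component. As $A$ is symmetric, $(b,a)$ belongs to $\calG$ whenever $(a,b)$ does. Therefore
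\begin{equation}
\label{Eqn:Walk}
\text{if $x_0,x_1,x_2,x_3,\dots$ is a walk, then so is $ax_0,bx_1,ax_2,bx_3,\dots$.}
\end{equation}

\begin{condition}
\label{Cond}
The group $\calG$ acts transitively on $V$.
\end{condition}

Under this condition, if $(a,b)\in\calG$ is random and $x$ is fixed, then each of $ax$ and $bx$ is uniformly distributed on $V$.

All the graphs of Theorem~\ref{Thm:Main} satisfy Condition~\ref{Cond}. For a vertex-transitive graph, use the pairs $(a,a)$ with $a$ an automorphism. For the others, let $G$ be a finite group, $S$ a subset of $G$, and $\sigma$ an automorphism of $G$. The twisted Cayley graph on $G$ joins $x$ to $y$ when $x^{-1}\sigma^{-1}(y)\in S$, and the twisted Cayley sum graph joins $x$ to $y$ when $x\sigma^{-1}(y)\in S$. Cayley graphs and Cayley sum graphs are the case $\sigma=\mathrm{id}$. For every $g\in G$, these two relations are preserved by
$$
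(x,y)\mapsto(gx,\sigma(g)y)\qquad\text{and}\qquad (x,y)\mapsto(xg,\sigma(g)^{-1}y)
$$
respectively, and the first components act transitively on $G$.

\subsection{Bounding the vertex bipartiteness constant}

\begin{theorem}
\label{Thm:Vertex}
If $\Gamma$ is non-bipartite and satisfies Condition~\ref{Cond}, then
$$
\beta_{\ver,\Gamma}\geq\frac{h_\Gamma}{16(1+h_\Gamma)}.
$$
\end{theorem}

\begin{proof}
Write $h=h_\Gamma$ and $\beta=\beta_{\ver,\Gamma}$. We may assume that $h>0$, so that $\Gamma$ is connected. Put $\kappa=1+1/h$, and suppose that $\kappa\beta<1/16$. Choose $L,R$ attaining $\beta$, and put
$$
U=L\cup R,\qquad Z=(L\cap\calN(L))\cup(R\cap\calN(R))\cup\partial U,
$$
so that $|Z|=\beta|U|\leq\beta n$. Let $f$ be $1$ on $L\setminus Z$, $-1$ on $R\setminus Z$, and $0$ elsewhere. The neighbours of $L\setminus Z$ lie in $R\cup Z$, and those of $R\setminus Z$ lie in $L\cup Z$. Hence
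\begin{equation}
\label{Eqn:Alternate}
f(v)=-f(u)\qquad\text{whenever $u,v$ are adjacent and lie outside $Z$.}
\end{equation}

\emph{Step 1: $f$ takes no value more than $n/2$ times.}
The sets $L\setminus Z$ and $R\setminus Z$ are independent sets in a regular graph of positive degree, so each has size at most $n/2$. The support $U\setminus Z$ of $f$ has its boundary in $Z$. If it had size at most $n/2$, we would get $|U\setminus Z|\leq|Z|/h$, and so $|U|\leq\kappa|Z|=\kappa\beta|U|<|U|$. Thus $f$ vanishes at fewer than $n/2$ vertices.

\emph{Step 2: $f$ satisfies the hypothesis of Lemma~\ref{Lemma:ZeroOne}.}
Fix $(a,b)\in\calG$, and delete from $\Gamma$ the vertices of
$$
T=Z\cup a^{-1}Z\cup b^{-1}Z .
$$
We have $\kappa|T|\leq3\kappa\beta n<3n/16$. A union of components of the remaining graph has its boundary in $T$, so its size is not in $(|T|/h,n/2]$. By Lemma~\ref{Lemma:Component}, one component $C$ satisfies
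$$
|V\setminus C|\leq|T|+|T|/h<3n/16.
$$
By Step 1, $C$ meets the support of $f$. By \eqref{Eqn:Alternate}, $f$ then takes only the values $\pm1$ on $C$, and alternates along every path in $C$.

Let $u,v\in C$ satisfy $f(u)=f(v)$. A path from $u$ to $v$ in $C$ has even length, so \eqref{Eqn:Walk} turns it into a walk of even length from $au$ to $av$. This walk avoids $Z$ by the choice of $T$, whence $f(au)=f(av)$. Thus $f\circ a$ is constant on each of the two sets $C\cap f^{-1}(1)$ and $C\cap f^{-1}(-1)$. It is not constant on $C$, by Step 1, since $|aC|>n/2$. Consequently, for $u,v\in C$, we have $f(u)=f(v)$ if and only if $f(au)=f(av)$.

\emph{Step 3: conclusion.}
Fix $x\in V$, and put $q(y)=\bbP_{(a,b)\in\calG}(f(ax)=f(ay))$. By Lemma~\ref{Lemma:ZeroOne}, $q$ takes no value in $[\frac14,\frac34]$. If $y,w,y'$ is a walk, then so is $ay,bw,ay'$, and therefore $f(ay)=f(ay')$ unless one of these three vertices lies in $Z$. Hence
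$$
|q(y)-q(y')|\leq 3|Z|/n\leq3\beta<\tfrac12,
$$
and $q(y)>\frac34$ implies $q(y')>\frac34$. We have $q(x)=1$, and every vertex of a connected non-bipartite graph is joined to $x$ by a walk of even length. So $q(y)>\frac34$ for all $y$. But $\sum_y q(y)$ is the expected number of vertices at which $f$ takes the value $f(ax)$, and this is at most $n/2$ by Step 1. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Condition~\ref{Cond} was verified in Section~\ref{Sec:Notations}. Theorem~\ref{Thm:Vertex} and \eqref{Eqn:Trivial} give $\beta_{\ver,\Gamma}\geq h_\Gamma/48$. As $t/(1+t)$ is increasing in $t\geq 0$, they also give
$$
d\beta_{\edge,\Gamma}\geq\beta_{\ver,\Gamma}\geq\frac{\ecc_\Gamma}{16(1+\ecc_\Gamma)}\geq\frac{\ecc_\Gamma}{32}.
$$
\end{proof}

\subsection{A finer bound on the edge bipartiteness constant}

It is also shown in \cite[Theorem 3.1]{Saha} that the factor $d$ can be dropped when $d\beta_{\edge,\Gamma}$ is small. This refinement follows on deleting edges rather than vertices in the proof above.

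\begin{theorem}
\label{Thm:Edge}
If $\Gamma$ is non-bipartite and satisfies Condition~\ref{Cond}, then
$$
\beta_{\edge,\Gamma}\geq\min\left\{\frac{\ecc_\Gamma}{16},\frac1{4d}\right\}.
$$
\end{theorem}

\begin{proof}
Suppose that $\beta=\beta_{\edge,\Gamma}$ is less than both $\ecc_\Gamma/16$ and $1/(4d)$. In particular, $\Gamma$ is connected. Choose $L,R$ attaining $\beta$, and put $U=L\cup R$ and $f=1_L-1_R$. Call an ordered pair $(u,v)$ of adjacent vertices \emph{bad} if $f(v)\neq-f(u)$. Counted with multiplicity, the number of bad pairs is $e(L,L)+e(R,R)+2e(U,U^c)\leq2\beta dn$.

Since $e(U,U^c)<\ecc_\Gamma d|U|$, we have $|U|>n/2$. Also, $d|L|=e(L,R)+e(L,R^c)\leq d|R|+\beta dn$, so $|L|\leq(1+\beta)n/2$, and likewise for $R$. Thus $f$ takes each value fewer than $3n/4$ times.

Fix $(a,b)\in\calG$, and delete the edges $uv$ for which one of $(u,v)$, $(au,bv)$, $(bu,av)$ is bad. This rule is symmetric in $u,v$, and it removes at most $6\beta dn$ ordered pairs. So a union $X$ of components of the remaining graph has $e(X,X^c)\leq3\beta dn$. By Lemma~\ref{Lemma:Component} with $m=3\beta n/\ecc_\Gamma$, one component $C$ misses fewer than $3n/16$ vertices. It meets $U$, and neither a path in $C$ nor its image under \eqref{Eqn:Walk} uses a bad pair. As in Step 2 above, $f$ takes only the values $\pm1$ on $C$, and $f\circ a$ is constant on $C\cap L$ and on $C\cap R$. It is not constant on $C$, since $|C|>3n/4$. Hence Lemma~\ref{Lemma:ZeroOne} applies to $f$.

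Define $q$ as in Step 3. If $y,w,y'$ is a walk and $f(ay)\neq f(ay')$, then $bw$ is the first vertex of a bad pair. This event has probability at most $2\beta d<\frac12$. As before, it follows that $q(y)>\frac34$ for all $y$, whereas $\sum_yq(y)<3n/4$.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorems 3.1, 3.2]{Saha} include a transitive group, each element $g$ of which has a companion permutation $\varsigma_g$ with $e(gX,\varsigma_gY)=e(X,Y)$ for all $X,Y\subseteq V$. This alone implies Condition~\ref{Cond}. So Theorems~\ref{Thm:Vertex} and~\ref{Thm:Edge} contain those two results, and show that their further assumptions on the action are unnecessary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, \emph{Eigenvalues and expanders}, Combinatorica \textbf{6} (1986), 83--96.

\bibitem{AM}
N.~Alon and V.~D. Milman, \emph{$\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators}, J. Combin. Theory Ser. B \textbf{38} (1985), 73--88.

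\bibitem{BJ}
F.~Bauer and J.~Jost, \emph{Bipartite and neighborhood graphs and the spectrum of the normalized graph Laplace operator}, Comm. Anal. Geom. \textbf{21} (2013), 787--845.

\bibitem{Bis}
A.~Biswas, \emph{On a Cheeger type inequality in Cayley graphs of finite groups}, European J. Combin. \textbf{81} (2019), 298--308.

\bibitem{BSsum}
A.~Biswas and J.~P. Saha, \emph{A Cheeger type inequality in finite Cayley sum graphs}, Algebr. Comb. \textbf{4} (2021), 517--531.

\bibitem{BStwist}
A.~Biswas and J.~P. Saha, \emph{Spectrum of twists of Cayley and Cayley sum graphs}, arXiv:2008.04307.

\bibitem{BSvt}
A.~Biswas and J.~P. Saha, \emph{A spectral bound for vertex-transitive graphs}, arXiv:2104.09894.

\bibitem{BLR}
M.~Blum, M.~Luby and R.~Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993), 549--595.

\bibitem{BGGT}
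E.~Breuillard, B.~Green, R.~Guralnick and T.~Tao, \emph{Expansion in finite simple groups of Lie type}, J. Eur. Math. Soc. \textbf{17} (2015), 1367--1434.

\bibitem{DHLZ}
Y.~Ding, C.~Hu, S.~Liu and C.~Zhou, \emph{Comparing lower and upper spectral gaps of nonnegative symmetric matrices}, arXiv:2611.24742.

\bibitem{Dod}
J.~Dodziuk, \emph{Difference equations, isoperimetric inequality and transience of certain random walks}, Trans. Amer. Math. Soc. \textbf{284} (1984), 787--794.

\bibitem{Fre}
G.~A. Fre\u{\i}man, \emph{Groups and the inverse problems of additive number theory} (Russian), Kalinin. Gos. Univ., Moscow, 1973, 175--183.

\bibitem{HL}
C.~Hu and S.~Liu, \emph{Vertex isoperimetry on signed graphs and spectra of non-bipartite Cayley and Cayley sum graphs}, arXiv:2306.05306.

\bibitem{LMS}
J.~Lauri, R.~Mizzi and R.~Scapellato, \emph{Unstable graphs: a fresh outlook via TF-automorphisms}, arXiv:1401.6552.

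\bibitem{LL}
W.~Li and S.~Liu, \emph{On the nontrivial extremal eigenvalues of graphs}, arXiv:2310.17520.

\bibitem{Mim}
M.~Mimura, \emph{Multi-way expanders and imprimitive group actions on graphs}, arXiv:1403.2322.

\bibitem{MRT}
N.~Moorman, P.~Ralli and P.~Tetali, \emph{On the bipartiteness constant and expansion of Cayley graphs}, European J. Combin. \textbf{103} (2022), 103481.

\bibitem{Pok}
M.~M. Pokharanakar, \emph{Cheeger constants and bipartiteness ratios of Cayley graphons}, arXiv:2610.01745.

\bibitem{Saha}
J.~P. Saha, \emph{A Cheeger inequality for the lower spectral gap}, arXiv:2306.04436.

\bibitem{SahaGap}
J.~P. Saha, \emph{On the spectral gap of Cayley graphs}, arXiv:2312.06604.

\bibitem{Tre}
L.~Trevisan, \emph{Max cut and the smallest eigenvalue}, SIAM J. Comput. \textbf{41} (2012), 1769--1786.

\end{thebibliography}

\end{document}
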